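\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Degeneration of equality conditions]{Chord diagrams and sharp estimates for the degeneration of equality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\F$ be an $N$-dimensional space of continuous functions on the line. We prove that if $N\le 2n-2$, then some $n$ independent conditions $f(a_i)=f(b_i)$ become dependent on $\F$. This is optimal for every $n$; Vassiliev's theorem gave the optimal bound for powers of $2$.

For smooth functions we determine the unavoidable drop $r$ of the rank of such systems, up to $1$ for all pairs $(n,N)$ and exactly for almost all of them. It is governed by the inequality $r(N-n+r)\le 2n$, whereas the earlier estimates require $r(N-n+r)<n$.
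\end{abstract}

\maketitle

\section{Main results}

Let $\F^N\subset C^0(\R,\R)$ be a vector space of dimension $N$. We study the systems of {\em equality conditions}
\begin{equation}\label{meq}
f(a_i)=f(b_i),\qquad a_i\ne b_i,\quad i=1,\dots,n,
\end{equation}
whose rank on $\F^N$ is abnormally small. They are responsible for the non-stable part of the spectral sequences of finite-dimensional approximations of knot spaces. Vassiliev \cite{V} showed that some degeneration of this kind occurs for every choice of $\F^N$. Our aim is to find how much of it is unavoidable.

\begin{definition}\rm
The pairs $\{a_i,b_i\}$ are {\em chords}, and their collection is an {\em $n$-chord diagram}. It is {\em independent} if the conditions (\ref{meq}) are linearly independent on $C^0(\R,\R)$, that is, if the graph formed by its chords is a forest. Its {\em corank} on $\F^N$ is $n$ minus the rank of the system (\ref{meq}) on $\F^N$.
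\end{definition}

If the corank is $r$, then the solutions of (\ref{meq}) in $\F^N$ form a space of dimension
\begin{equation}\label{kk}
k=N-n+r .
\end{equation}
Throughout the paper $n,N,k,r$ are related by (\ref{kk}). Denote by $\PP^N$ the span of $x,x^2,\dots,x^N$. By Lagrange interpolation, every independent $n$-chord diagram has corank $0$ on $\PP^N$ if $N\ge 2n-1$.

\subsection{Results for corank one}

Theorem 1 of \cite{V} provides independent diagrams of positive corank when $n\le N<2n-I(n)$, where $I(n)$ is the sum of the binary digits of $n$. In \cite{V2} the range $n\le N\le 2n-2$ is reached for smooth functions on the circle, but the degenerate system found there is only known to be a limit of systems (\ref{meq}), and so may involve derivatives. Neither $I(n)$ nor the limits are needed.

\begin{theorem}\label{one}
If $N\le 2n-2$, then for every $\F^N\subset C^0(\R,\R)$ some independent $n$-chord diagram has positive corank. Hence, for every $n$, the least dimension of a space on which all independent $n$-chord diagrams have corank $0$ is $2n-1$.
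\end{theorem}

\subsection{Results for arbitrary corank}

A count of parameters sets a limit to all results of this kind.

\begin{proposition}\label{upper}
If $k,r\ge1$ and $2n<kr$, then there is an $N$-dimensional space of polynomials on which all independent $n$-chord diagrams have corank less than $r$.
\end{proposition}

Theorems 2 and 3 of \cite{V} guarantee corank at least $r$ if a certain product of Stiefel--Whitney classes, of degree $kr$, is non-zero in the mod $2$ cohomology of the braid group on $n$ strings. By \cite{fuks} this is possible only for $kr\le n-I(n)$. Thus these theorems stop at half of the limit given by Proposition \ref{upper}. Our main result closes this gap for smooth functions.

\begin{theorem}\label{main}
Let $k,r\ge 1$, and suppose that one of the following conditions holds:
\begin{enumerate}
\item[(A)] $2n\ge (k+1)(r+1)$;
\item[(B)] $k\ge2$ and $2n\ge k(\sqrt r+2)^2$;
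\item[(C)] $r\ge2$ and $2n\ge r(\sqrt k+r+5)^2$.
\end{enumerate}
Then for every space $\F^N$ of $C^N$-smooth functions there is an independent $n$-chord diagram of corank at least $r$. The same holds for the spaces spanned by $N$-tuples from an open dense subset of $C^0(\R,\R)^N$, in the compact-open topology.

In case {\rm (A)}, for $C^N$-smooth $\F^N$, the set of such diagrams contains a $C^1$-submanifold of dimension $2n-kr$.
\end{theorem}

For $r=1$ condition (A) reads $N\le 2n-2$, and the last dimension is $3n-N-1$, the number occurring in Theorem 1 of \cite{V}.

Let $\rho(n,N)$ be the greatest $r$ such that every $N$-dimensional space of $C^\infty$-smooth functions admits an independent $n$-chord diagram of corank at least $r$. Let
$$r_0(n,N)=\left\lfloor \frac{n-N+\sqrt{(n-N)^2+8n}}{2}\right\rfloor$$
be the greatest integer $r$ with $r(N-n+r)\le 2n$.

\begin{corollary}\label{cor1}
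For all $n$ and $N$,
$$r_0(n,N)-1\le\rho(n,N)\le r_0(n,N).$$
\end{corollary}

\begin{corollary}\label{cor2}
Let $0<c<2$, $c\ne1$, and suppose that $2/|c-1|$ is not an integer. If $n\to\infty$ and $N/n\to c$, then eventually
$$\rho(n,N)=r_0(n,N)=\max(0,n-N)+\left\lfloor \frac{2}{|c-1|}\right\rfloor .$$
\end{corollary}

Since $\rho=0$ for $N\ge 2n-1$, this determines $\rho(n,N)$ on a set of pairs $(n,N)$ of density one. The criterion of \cite{V} can give at most $\lfloor 1/|c-1|\rfloor$ in place of the last summand. For $N=n$, corank $r$ is guaranteed starting from the following values of $n$.
$$
\begin{array}{l|rrrrrr}
r & 2&3&4&5&6&7\\ \hline
\mbox{\cite{V}, continuous functions} & 6&18&30&48&64&80\\
\mbox{Theorem \ref{main}, smooth functions} & 5&8&13&18&25&32
\end{array}
$$

\begin{remark}\rm
We do not prove that the conclusion of Theorem \ref{main} holds for {\em every} space of continuous functions when $k,r\ge2$; we show only that the possible exceptions are nowhere dense. Likewise, the estimate of the dimension of the degenerate set is extended to the new range only for smooth functions, and not in the homological form of \cite{V}. The choice between the two values in Corollary \ref{cor1} remains open in general, for instance for $N=n$.
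\end{remark}

\begin{remark}\rm
Theorem \ref{one} is a short consequence of the Hobby--Rice theorem \cite{HR}, in its form for continuous curves (see \cite{A}, Theorem 2.2); we repeat its standard proof by the Borsuk--Ulam theorem, cf.\ \cite{Pi}. Theorem \ref{main} is proved by constructing degenerations that survive perturbations of $\F^N$. The idea of starting from a union of lines comes from the theory of algebraic curves, see e.g.\ \cite{HH}, and the closing conditions for our lines are classical quadrature formulas, see \cite{KS}. A related problem for complex curves is the construction of families of special linear series of the expected dimension \cite{Pf}. Real algebraic space curves with many nodes were constructed by Pecker (see \cite{GS}, Theorem 4.13); for our purpose the double points must in addition be stable. The results on algebraic curves are not used below.
\end{remark}

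\section{Proofs of Theorem \ref{one} and Proposition \ref{upper}}

A basis of $\F^N$ defines a curve $\gamma:\R\to\R^N$. The rank of (\ref{meq}) is the rank of the set of vectors $\gamma(b_i)-\gamma(a_i)$.
\medskip

\noindent{\it Proof of Theorem \ref{one}.}
For a point $(y_0,\dots,y_N)$ of the unit sphere $S^N$ put $t_j=\sum_{i<j}y_i^2$. The map
$$S^N\to\R^N,\qquad y\mapsto\sum_{j=0}^N \operatorname{sgn}(y_j)\,\bigl(\gamma(t_{j+1})-\gamma(t_j)\bigr),$$
is continuous and odd, so it has a zero. Discard the intervals $[t_j,t_{j+1}]$ of length zero and merge neighbours of equal sign. We obtain a division of $[0,1]$ into at most $N+1\le 2n-1$ intervals with alternating signs. Let $[a_i,b_i]$, $i=1,\dots,m$, be the intervals of the less frequent sign (of either sign in the case of a tie). Then $0\le m\le n-1$ and
$$\gamma(1)-\gamma(0)=2\sum_{i=1}^m\bigl(\gamma(b_i)-\gamma(a_i)\bigr).$$
The intervals $[a_i,b_i]$ are disjoint, and each has an endpoint other than $0$ and $1$. Hence the chords $\{a_i,b_i\}$ and $\{0,1\}$ form a forest. Add $n-m-1$ chords with new endpoints. \hfill$\diamond$
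\medskip

\noindent{\it Proof of Proposition \ref{upper}.}
We can assume that $r\le n$. Take $D\ge\max(2n-1,N)$. For a fixed independent diagram, the linear map sending $(f_1,\dots,f_N)\in(\PP^D)^N$ to the $n\times N$ matrix $(f_j(b_i)-f_j(a_i))$ is surjective. Hence the tuples for which its rank is at most $n-r$ form an algebraic set of codimension $kr$. The union of these sets over the $2n$-dimensional semialgebraic family of independent diagrams has codimension at least $kr-2n>0$. Take a linearly independent tuple outside it. \hfill$\diamond$

\section{Scheme of proof of Theorem \ref{main}}

A zero of a $C^1$-map is {\em regular} if the differential at it is surjective. Near a regular zero, every $C^1$-close map has a regular zero, by the inverse function theorem, and every $C^0$-close continuous map has a zero, by Brouwer's theorem.

\subsection{Reduction to polynomials}

For a curve $\gamma:\R\to\R^N$ consider the map
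$$\Psi_\gamma:(\R^r)^n\times\R^{2n}\to\R^r\otimes\R^N,\qquad
\Psi_\gamma(u,a,b)=\sum_{i=1}^n u_i\otimes\bigl(\gamma(b_i)-\gamma(a_i)\bigr).$$
An {\em $r$-fold relation} is a zero of $\Psi_\gamma$ at which the diagram is independent and the vectors $u_i$ span $\R^r$. These two conditions are open. The diagram of an $r$-fold relation has corank at least $r$.

\begin{lemma}\label{reduce}
If the curve $(x,x^2,\dots,x^N)$ has a regular $r$-fold relation with $n$ chords, then the first two assertions of Theorem \ref{main} hold for these $n,N,r$. If its diagram has corank exactly $r$, then the assertion on the submanifold also holds.
\end{lemma}

\noindent{\it Proof.}
Suppose first that $\F^N$ is $C^N$-smooth and that the map $f\mapsto(f'(x_0),\dots,f^{(N)}(x_0))$ is bijective on it for some $x_0$. Choose a basis $f_1,\dots,f_N$ such that the Taylor polynomial of degree $N$ of $f_j(x_0+x)-f_j(x_0)$ is $x^j$. As $t\to+0$,
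$$t^{-j}\bigl(f_j(x_0+tx)-f_j(x_0)\bigr)\to x^j$$
in the $C^1$-topology on compact sets. So the rescaled curve, and hence $\gamma$ itself, has a regular $r$-fold relation. This applies to a dense set of polynomial tuples, and all continuous tuples close to one of them have $r$-fold relations. This proves the second assertion.

For an arbitrary $C^N$-smooth space, choose an open interval $J$ on which the space of derivatives $\{f'|_J:f\in\F^N\}$ has the least dimension, and let $g_1,g_2,\dots$ be its basis. Its Wronskian is non-zero at some $x_0\in J$. Otherwise, take the least $l$ for which the Wronskian of $g_1,\dots,g_l$ vanishes identically. On a subinterval these $l$ functions satisfy a linear differential equation of order $l-1$ and so are dependent, contrary to the choice of $J$. Now add polynomials to the primitives of the $g_j$ to obtain an $N$-dimensional space on $J$ as in the previous paragraph. It contains $\F^N|_J$ modulo constants, so coranks on $\F^N$ are at least as large as on it. This proves the first assertion and reduces the last one to the same special case.

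If the corank is exactly $r$, it remains so for the relation found above, by the semicontinuity of rank. Near this relation the zeros of $\Psi_\gamma$ form a $C^1$-manifold of dimension $rn+2n-rN=2n-kr+r^2$. Use the action of $GL_r$ to make some $r$ of the vectors $u_i$ the standard basis. The resulting slice has dimension $2n-kr$. The other $n-r$ chords have linearly independent vectors $\gamma(b_i)-\gamma(a_i)$, so on the slice all $u_i$ are $C^1$-functions of the diagram. Thus the slice is locally embedded in the space of diagrams. \hfill$\diamond$

\subsection{Models}

We seek relations whose endpoints lie in small clusters. Let $G$ be a connected graph with $n$ edges and without loops; multiple edges are allowed. Its vertices will be the clusters and its half-edges the endpoints. We write $h\in v$ if the half-edge $h$ is attached to the vertex $v$, and $\bar h$ for the other half of its edge.

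Give each vertex an integer weight $m_v\ge1$, and call it {\em light} if $m_v=1$ and {\em heavy} otherwise. Fix a vertex $v_0$ and an integer $K\ge1$, and put
$$N=\sum_v m_v+K-1,\qquad \nu(x)=(1,x,\dots,x^{K-1})\in\R^K .$$
The variables are pairwise distinct {\em locations} $z_v\in\R$, {\em offsets} $\xi_h\in\R$, and vectors $u_h\in\R^r$ with $u_{\bar h}=-u_h$. Put $\mu_v^j=\sum_{h\in v}\xi_h^j\,u_h$ and consider the $rN$ scalar equations
\begin{gather}
\mu_v^j=0\qquad(0\le j<m_v,\quad (v,j)\ne(v_0,0)),\label{lim1}\\
\sum_{v\ \mathrm{light}}\mu_v^1\otimes\nu(z_v)=0.\label{lim2}
\end{gather}
Let $G_\xi$ be the graph obtained from $G$ by splitting each vertex into several, one for each value taken by the offsets at it.

\begin{definition}\rm
A {\em model of type $(n,N,r)$} is a regular solution of (\ref{lim1}), (\ref{lim2}) such that the vectors $u_h$ span $\R^r$ and $G_\xi$ is a forest.
\end{definition}

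\begin{lemma}\label{degen}
If a model of type $(n,N,r)$ exists, then the curve $(x,\dots,x^N)$ has a regular $r$-fold relation with $n$ chords.
\end{lemma}

This lemma is proved in \S\ref{pdegen}. Two remarks allow us to adjust the parameters.

First, attach to $G$ a new light vertex by one edge $e$, and put $u_e=0$. This adds the equation $u_e=0$ and gives a model of type $(n+1,N+1,r)$, with the same $k$. So for given $k,r$ it suffices to find a model with at most $n$ edges.

Second, a regular relation for $(x,\dots,x^N)$ remains one when the last coordinates of the curve are omitted. So in cases (B) and (C) a model with a greater value of $k$ also suffices.

The models are constructed in \S\ref{lines} for cases (A) and (B), and in \S\ref{hubs} for case (C).

\section{Proof of Lemma \ref{degen}}\label{pdegen}

Put $Q(x)=\prod_v(x-z_v)^{m_v}$. For small $\eps>0$ let $\eps_v=\eps$ if $v$ is light, and $\eps_v=\eps^{1/(m_v-1/2)}$ if $v$ is heavy. Then
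\begin{equation}\label{scales}
\eps=o(\eps_v^j)\ \mbox{ for } 0\le j<m_v,\qquad \eps_v^{m_v}=o(\eps)\ \mbox{ for heavy } v.
\end{equation}
To each $h\in v$ assign the point
$$x_h=z_v+\eps\,\xi_h/Q'(z_v)\ \mbox{ if $v$ is light},\qquad x_h=z_v+\eps_v\xi_h\ \mbox{ if $v$ is heavy}.$$
The chords $\{x_h,x_{\bar h}\}$ form the graph $G_\xi$, which is a forest for all offsets close to those of the model. With the coefficients $u_h$, the equation $\Psi_\gamma=0$ for $\gamma=(x,\dots,x^N)$ says that the functional
$$\omega(f)=\sum_h f(x_h)\,u_h$$
vanishes on the polynomials of degree at most $N$. It vanishes on constants automatically.

For $0\le j<m_v$ let $f_{v,j}$ be the polynomial of degree less than $\deg Q$ that is congruent to $(x-z_v)^j$ modulo $(x-z_v)^{m_v}$ and is divisible by $(x-z_w)^{m_w}$ for all $w\ne v$. We have $\sum_v f_{v,0}=1$. Hence the polynomials $f_{v,j}$, $(v,j)\ne(v_0,0)$, and $x^iQ$, $0\le i<K$, form a basis of the polynomials of degree at most $N$ modulo constants. This basis depends smoothly on the locations. By (\ref{scales}), as $\eps\to0$,
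$$\eps_v^{-j}\,\omega(f_{v,j})\to\mu_v^j,\qquad \eps^{-1}\omega(x^iQ)\to\sum_{v\ \mathrm{light}}z_v^i\,\mu_v^1 .$$
Each error term is a positive power of $\eps$ times a function that is smooth in $z,\xi,u$ and the $\eps_w$. So the convergence is in the $C^1$-topology near the model.

Thus for small $\eps$ the left-hand sides have a regular common zero close to the model. They are obtained from $\Psi_\gamma$ by a smooth substitution of the variables and multiplication by an invertible matrix function. Therefore the corresponding zero of $\Psi_\gamma$ is regular too. \hfill$\diamond$

\section{Construction of models in cases (A) and (B)}\label{lines}

\subsection{Configurations of lines}

In this section all vertices are light, $K=k$, and $G$ has $M=n-r+1$ vertices, so that $N=M+k-1$ agrees with (\ref{kk}). Choose a spanning tree, and let $C_1,\dots,C_r$ be its oriented fundamental cycles. Let the $i$-th coordinate of $u_h$ be $1$ if $C_i$ leaves a vertex along $h$, $-1$ if it enters along $h$, and $0$ otherwise.

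These vectors span $\R^r$ and satisfy (\ref{lim1}). The equations (\ref{lim1}) involve only $u$ and are independent, because $G$ is connected. Equation (\ref{lim2}) becomes
\begin{equation}\label{close}
\Theta_i:=\sum_{v\in C_i}\bigl(\xi_{\mathrm{out}}-\xi_{\mathrm{in}}\bigr)\,\nu(z_v)=0,\qquad i=1,\dots,r,
\end{equation}
where the two offsets are those at which $C_i$ leaves and enters $v$. So we need a regular solution $(z,\xi)$ of (\ref{close}) for which $G_\xi$ is a forest. Geometrically, it is a family of lines in $\R^k$ with directions $\nu(z_v)$ that meet as prescribed by $G$.

For these models the diagram given by Lemma \ref{degen} has corank exactly $r$. Indeed, the $n-r$ chords of the spanning tree tend to a tree on the points $z_v$, and its conditions are independent on $\PP^{M-1}\subset\PP^N$.

We shall use Hermite interpolation in the following form: any family of at most $k$ distinct vectors $\nu(z)$, $\nu'(z)$, containing $\nu(z)$ whenever it contains $\nu'(z)$, is linearly independent. A polynomial $g$ of degree less than $k$ will be regarded as the linear form on $\R^k$ taking $\nu(z)$ to $g(z)$.

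\subsection{Paths: case (A), and case (B) for even $k$}

Put $d=\lfloor(k-1)/2\rfloor$. Take vertices $A_1,\dots,A_p$ and $B_1,\dots,B_q$ with locations $\alpha_s$ and $\beta_t$. Join $A_1$ to the other $A_s$ and $B_1$ to the other $B_t$, by edges with zero offsets. Add $r+1$ paths, numbered $0,\dots,r$, each going from some $A_s$ to some $B_t$ through $d$ new vertices. The resulting graph has $r$ independent cycles and
$$n_0=(r+1)(d+1)+p+q-2$$
edges.

On a path, denote the offset at $A_s$ by $\sigma$ and that at $B_t$ by $-\tau$. At its $j$-th inner vertex, denote the location by $z_j$ and take the offsets $0$ (incoming) and $c_j$ (outgoing). Put
$$\Phi=\sigma\nu(\alpha_s)+\sum_{j=1}^d c_j\nu(z_j)+\tau\nu(\beta_t),$$
and let $\Phi_i$ be this vector for the $i$-th path. Omitting the last edges of the paths $1,\dots,r$ gives a spanning tree, for which $\Theta_i=\Phi_i-\Phi_0$. It is therefore enough to make all $\Phi_i$ equal, each being a submersion in the variables $\sigma,c_j,z_j,\tau$ of its own path.

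Fix distinct numbers $z_1^0,\dots,z_d^0$ and put $w=\sum_j\nu(z_j^0)$. For all $\alpha_s,\beta_t$, distinct from these numbers and from each other, $\Phi=w$ at the point
\begin{equation}\label{base}
\sigma=\tau=0,\qquad c_j=1,\qquad z_j=z_j^0 .
\end{equation}
We perturb this point so as to separate the locations of different paths. If $d\ge1$, then $G_\xi$ is automatically a forest, since $c_1\ne0$ cuts every path.
\medskip

{\bf Odd $k=2d+1$.} Take $p=q=1$, so that $n_0=(k+1)(r+1)/2$. At the point (\ref{base}) the derivatives of $\Phi$ in $c_j,z_j,\tau$ form a basis of $\R^k$. So the equation $\Phi=w$ determines these variables as functions of small $\sigma$. Their derivatives at $\sigma=0$ satisfy
$$\nu(\alpha_1)+\sum_j\bigl(\dot c_j\nu(z_j^0)+\dot z_j\nu'(z_j^0)\bigr)+\dot\tau\nu(\beta_1)=0 .$$
If some $\dot z_j$ were zero, this would be a non-trivial relation among $k$ independent vectors. Hence $r+1$ distinct small values of $\sigma$ give $r+1$ paths with pairwise distinct inner locations. If $d=0$, the graph $G_\xi$ is a forest because the values of $\sigma$ are distinct.
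\medskip

{\bf Even $k=2d+2$.} Let $pq\ge r+1$, and let different paths join different pairs $(A_s,B_t)$. At (\ref{base}) the derivatives of $\Phi$ in $\sigma,c_j,z_j,\tau$ form a basis. Choose one more number $y$, different from all the locations, and for each path solve
$$\Phi=w+\theta\,\nu(y)$$
for small $\theta$. Differentiate at $\theta=0$ and apply the polynomial
$$(x-\alpha_s)(x-\beta_t)(x-z_j^0)\prod_{i\ne j}(x-z_i^0)^2$$
of degree $k-1$. We obtain
$$\dot z_j=E_j\,\frac{y-\alpha_s}{z_j^0-\alpha_s}\cdot\frac{y-\beta_t}{z_j^0-\beta_t},$$
where $E_j\ne0$ does not depend on $s,t$. For generic $\alpha_1,\dots,\beta_q$ and each $j$, these numbers are different for different pairs $(s,t)$. So all locations are distinct for small $\theta\ne0$. If $d=0$, then $\sigma=\theta(y-\beta_t)/(\alpha_s-\beta_t)$. These offsets at $A_s$ are non-zero and distinct, so again $G_\xi$ is a forest.

Here $2n_0=k(r+1)+2(p+q-2)$. The choice $p=2$, $q=\lceil(r+1)/2\rceil$ gives $n_0=\lceil(k+1)(r+1)/2\rceil$, which completes case (A). The choice $p=q=\lceil\sqrt{r+1}\,\rceil$ gives
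$$2n_0\le k(r+1)+4\sqrt{r+1}\le k(\sqrt r+2)^2,$$
which is case (B) for even $k$.

\subsection{Tripods: case (B) for odd $k$}

Let $k=2d+1\ge3$. Each path above had one spare parameter, which we now put to use. A {\em tripod} has a central vertex $Z$, joined by one edge to a vertex $A$ and by two paths of $d$ edges each to vertices $B^+$ and $B^-$. It has $k$ edges. Let $\alpha,\zeta,\beta^\pm$ be the locations of $A,Z,B^\pm$, and let the offsets at $Z$ be $0,c_0^+,c_0^-$. With the other notation as above, the paths from $A$ to $B^\pm$ give the vectors
$$\Phi^\pm=\sigma\nu(\alpha)+c_0^\pm\nu(\zeta)+\sum_{j=1}^{d-1}c_j^\pm\nu(z_j^\pm)+\tau^\pm\nu(\beta^\pm).$$
Call the $2k$ variables other than $\alpha,\beta^+,\beta^-$ {\em inner}.

\begin{lemma}\label{tripod}
For any $\alpha$ and generic other locations, the offsets can be chosen so that $0,c_0^+,c_0^-$ are distinct, $(\Phi^+,\Phi^-)$ is a local diffeomorphism in the inner variables, and the following holds. If $\alpha$ varies while $\beta^\pm$ and $\Phi^\pm$ are kept fixed, then $\zeta$ and all $z_j^\pm$ have non-zero derivatives.
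\end{lemma}

\noindent{\it Proof.}
Take $\sigma=1$, $\tau^\pm=0$, and $c_j^\pm=1$ for $j\ge1$. The derivatives of $\Phi^\pm$ in its $k-1$ variables $c_j^\pm$ ($j\ge0$), $z_j^\pm$, $\tau^\pm$ span the hyperplane annihilated by
$$g_\pm(x)=(x-\zeta)(x-\beta^\pm)\prod_j(x-z_j^\pm)^2 .$$
Put $\lambda^\pm=g_\pm'(\alpha)/g_\pm(\alpha)$ and $\kappa^\pm=c_0^\pm g_\pm'(\zeta)/g_\pm(\alpha)$. Modulo this hyperplane, the derivatives of $\Phi^\pm$ in $\alpha,\sigma,\zeta$ are in the ratio $\lambda^\pm:1:\kappa^\pm$. So we have a local diffeomorphism if $\kappa^+\ne\kappa^-$, and then
$$\dot\zeta=-\frac{\lambda^+-\lambda^-}{\kappa^+-\kappa^-}.$$
For generic locations $\lambda^+\ne\lambda^-$. Thus $\dot\zeta\ne0$, and $c_0^+\dot\zeta$, $c_0^-\dot\zeta$ are non-constant rational functions of the ratio $c_0^+/c_0^-$.

Suppose that $\dot z_j^\pm=0$. Then the equation $\dot\Phi^\pm=0$ is the expansion of $-\nu'(\alpha)$ in the basis formed by $\nu(\alpha)$, $\nu(\zeta)$, $\nu'(\zeta)$, $\nu(\beta^\pm)$, all $\nu(z_i^\pm)$, and the $\nu'(z_i^\pm)$ with $i\ne j$. So its coefficient $c_0^\pm\dot\zeta$ is determined by the locations. Altogether we need to avoid only finitely many ratios $c_0^+/c_0^-$. \hfill$\diamond$
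\medskip

Put $l=\lceil r/2\rceil$ and $q=\lceil\sqrt l\,\rceil$. Take vertices $A_0,\dots,A_q$, and join $A_0$ to the others by edges with zero offsets. Attach to $A_0$ tripods $T_{0t}$, $t=1,\dots,q$, given by Lemma \ref{tripod}, with ends $B_t^\pm$ and with all locations distinct. The graph obtained so far is a tree.

Choose distinct locations $\alpha_1,\dots,\alpha_q$ close to $\alpha_0$. For $l$ different pairs $(s,t)$, $1\le s,t\le q$, add a tripod $T_{st}$ joining $A_s$ to $B_t^\pm$. Determine its inner variables, close to those of $T_{0t}$, from the equations
$$\Phi_{st}^\pm-\Phi_{0t}^\pm=0.$$
These are the equations (\ref{close}) for the $2l$ fundamental cycles. By Lemma \ref{tripod} their solution is regular and all its locations are distinct. Splitting the centres of the tripods already gives a forest. If $r$ is odd, delete one edge outside the spanning tree, together with its equation.

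The number of edges is $n_0\le q+k(q+l)$, so
$$2n_0\le 2(k+1)(\sqrt r+1)+k(r+1)\le k(\sqrt r+2)^2 .$$
This completes case (B).

\section{Construction of models in case (C)}\label{hubs}

\subsection{The graph and the solution}

Let $r\ge2$ and $q\ge2$. Take the following vertices, where $1\le i,j\le q$ and $1\le l\le r-1$:
\begin{itemize}
\item light vertices $V_{ij}$ and $v_0$;
\item heavy vertices $X_{il}$ of weight $q+1$;
\item heavy vertices $Y_j$ of weight $q$.
\end{itemize}
Join $V_{ij}$ to $Y_j$ and to $X_{i1},\dots,X_{i,r-1}$, and join every heavy vertex to $v_0$ by two edges. Put $K=q^2-q-1$. The number of edges and the corresponding values of $N$ and $k$ are
\begin{equation}\label{count}
\begin{gathered}
n_0=rq^2+2rq,\qquad N_0=(r+2)q^2+(r-2)q-1,\\
k_0=2q^2-(r+2)q+r-1 .
\end{gathered}
\end{equation}

For $0\le i\le q+1$ put $t_i=\cos\frac{\pi i}{q+1}$. Let $\lambda_i=(-1)^i$ for $1\le i\le q$, and $\lambda_i=(-1)^i/2$ for $i=0,q+1$. The discrete orthogonality of cosines gives
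\begin{equation}\label{cheb}
\sum_{i=0}^{q+1}\lambda_i f(t_i)=0\qquad\mbox{for }\deg f\le q .
\end{equation}
Let $e_1,\dots,e_r$ be the standard basis of $\R^r$, and put $y_i=e_1+t_ie_2$. Let $H_i$ be the hyperplane spanned by $y_i,e_3,\dots,e_r$; it does not contain $e_2$. Choose a basis $w_{i1},\dots,w_{i,r-1}$ of $H_i$ with sum $-y_i$.

Number the half-edges at each heavy vertex by $0,\dots,q+1$, the first and the last leading to $v_0$. The $i$-th half-edge at $Y_j$ and the $j$-th half-edge at $X_{il}$ lead to $V_{ij}$. Put
$$
\begin{array}{lll}
\xi=t_i, & u=(-1)^j\lambda_i\,y_i & \mbox{on the $i$-th half-edge at } Y_j,\\[2pt]
\xi=t_j, & u=(-1)^i\lambda_j\,w_{il} & \mbox{on the $j$-th half-edge at } X_{il}.
\end{array}
$$
Every edge has exactly one heavy end, so this defines all the $u_h$. They span $\R^r$. Since the offsets at each heavy vertex are distinct, $G_\xi$ is a forest for any choice of the remaining offsets. The equations (\ref{lim1}) hold at the heavy vertices by (\ref{cheb}), and at $V_{ij}$ because $y_i+\sum_l w_{il}=0$.

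It remains to satisfy (\ref{lim2}). Let $T_q$ be the Chebyshev polynomial of degree $q$. For $1\le i\le q$ the equation $T_q(z)=t_i$ has $q$ simple real roots. Take them as the locations $z_{ij}$ of the vertices $V_{ij}$, and choose the other locations arbitrarily, all distinct. Put
$$P(x)=e_1+T_q(x)e_2,\qquad \Pi(x)=\prod_{i,j}(x-z_{ij}).$$
Then $P(z_{ij})=y_i\in H_i$ and $P'(z_{ij})\notin H_i$. The vectors $u_h$, $h\in V_{ij}$, span $H_i$, so we can choose the offsets at $V_{ij}$ in such a way that
$$R_{ij}:=\mu^1_{V_{ij}}-P(z_{ij})/\Pi'(z_{ij})=0 .$$
Put all offsets at $v_0$ equal to zero. Since $\deg P+K-1=\deg\Pi-2$, the residue theorem gives
$$\sum_{i,j}\frac{P(z_{ij})}{\Pi'(z_{ij})}\otimes\nu(z_{ij})=0$$
for any distinct $z_{ij}$. Hence the left-hand side of (\ref{lim2}) equals $\sum R_{ij}\otimes\nu(z_{ij})$ identically in the locations, and it vanishes at our point.

\subsection{Regularity}

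The locations and offsets of the vertices $V_{ij}$ do not enter (\ref{lim1}). So it suffices to check that (\ref{lim2}) is regular in these variables, and (\ref{lim1}) in the others. Denote by $H$ the subspace of $(\R^r)^{q^2}$ in which the $(i,j)$-th component belongs to $H_i$.
\medskip

{\bf Equation (\ref{lim2}).} The derivatives of the collection $(R_{ij})$ in the offsets span $H$. Modulo $H$, its derivative in $z_{ij}$ has the single non-zero component $-P'(z_{ij})/\Pi'(z_{ij})$, in position $(i,j)$. Indeed, all other terms come from the denominators and are multiples of the corresponding values of $P$. So $(R_{ij})$ is a submersion. Since it vanishes at our point and the vectors $\nu(z_{ij})$ span $\R^K$, equation (\ref{lim2}) is regular.
\medskip

{\bf Equations (\ref{lim1}).} The equations at a heavy vertex are regular in the vectors $u_h$ at this vertex, as their matrix is a Vandermonde matrix. Different heavy vertices have no common edges. It remains to show that the variations preserving all these equations to first order produce arbitrary variations of the collection $(\mu^0_{V_{ij}})$.

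At $X_{il}$, vary $u$ by $w_{il}$ on the $j$-th half-edge and by $-w_{il}$ on the $0$-th one. This preserves $\mu^0$ at $X_{il}$ and changes the other $\mu^s$ there by multiples of $w_{il}$. A variation $(\dot\xi_0,\dots,\dot\xi_{q+1})$ of the offsets at $X_{il}$ changes $\mu^s$ by
$$(-1)^i s\sum_{m=0}^{q+1}\lambda_m t_m^{s-1}\dot\xi_m\;w_{il},\qquad 1\le s\le q .$$
By the Vandermonde determinant it can compensate these changes. The net effect on our collection is the variation $-w_{il}$ in position $(i,j)$ alone. In this way we obtain all of $H$.

At $Y_j$, for any distinct offsets $\xi_0,\dots,\xi_{q+1}$ the vectors
$$u_i=\mathrm{const}\cdot\frac{e_1+\xi_ie_2}{\prod_{m\ne i}(\xi_i-\xi_m)}$$
satisfy the equations of this vertex. Our solution has this form, because the coefficients in (\ref{cheb}) are unique up to a common factor. Varying $\xi_i$ changes every $u_m$ by a multiple of $y_m$, and adds to $u_i$ a non-zero multiple of $e_2$. Modulo $H$ we obtain $e_2$ in position $(i,j)$ alone. This proves regularity.

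\subsection{The count}

Given $k$, take $q=\lceil\sqrt{k/2}+r/2+1\rceil$. By (\ref{count}),
$$k_0\ge 2q(q-r/2-1)\ge k,\qquad 2n_0\le 2r(q+1)^2\le r(\sqrt k+r+5)^2 .$$
This settles case (C). By Lemmas \ref{reduce} and \ref{degen}, Theorem \ref{main} is proved. \hfill$\diamond$

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

We have $r_0\ge\max(0,n-N)$. For $r=r_0+1$ the numbers $k,r$ are positive and $kr>2n$, so $\rho\le r_0$ by Proposition \ref{upper}. For $r=r_0-1$ we have
$$(k+1)(r+1)=r_0(N-n+r_0)\le2n .$$
If $k,r\ge1$, then $\rho\ge r$ by case (A) of Theorem \ref{main}. Otherwise $r\le\max(0,n-N)$, and every diagram has corank at least $r$. This proves Corollary \ref{cor1}.

For Corollary \ref{cor2}, put $e=\lfloor 2/|c-1|\rfloor\ge2$ and $r=\max(0,n-N)+e$. For large $n$ one of the numbers $k,r$ equals $e$, and the other is $(|c-1|+o(1))n$. Thus
$$\frac{kr}{2n}\to\frac{e\,|c-1|}{2}<1,\qquad \frac{(k+1)(r+1)}{2n}\to\frac{(e+1)\,|c-1|}{2}>1 .$$
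So eventually $r=r_0$. By the first limit, condition (B) eventually holds if $c<1$, and condition (C) eventually holds if $c>1$. \hfill$\diamond$

\end{document}
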